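\documentclass{amsart}
\usepackage{amsthm, amssymb, amsfonts}
\usepackage[colorlinks=true, linkcolor=black, urlcolor=blue, citecolor=black]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{exmp}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[DML in positive characteristic for convergent orbits]{The dynamical Mordell--Lang conjecture in positive characteristic for convergent orbits}
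\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the dynamical Mordell--Lang conjecture in characteristic $p$, as proposed by Ghioca and Scanlon, for every orbit which converges, for some absolute value, to a cycle of smooth points along which the map is \'etale. The variety, the map and the target subvariety are otherwise arbitrary. Neither the convergence nor the \'etaleness can be omitted. As a consequence, the conjecture holds for all orbits of almost every lifting of Frobenius to $\mathbb{P}^N$. The main step extends Derksen's Skolem--Mahler--Lech theorem from polynomials to convergent power series over $\mathbb{F}_q((t))$. The corresponding extension is false over $\mathbb{Q}_p$ and over $\mathbb{C}$.
\end{abstract}
\maketitle

\section{Introduction} \label{Sec1}

Fix a prime $p$, and write $\N = \{1, 2, \ldots\}$ and $\N_0 = \{0, 1, 2, \ldots\}$. By an \textit{arithmetic progression} we mean a set $a + b\N_0$ with $a, b \in \N_0$. Varieties are allowed to be reducible. Given an endomorphism $\Phi$ of a quasi-projective variety $X$ over a field $K$, a point $\alpha \in X(K)$ and a closed subvariety $V \subseteq X$, we call
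$$
S(\Phi, \alpha, V) := \{ n \in \N_0 : \Phi^n(\alpha) \in V(K) \}
$$
the \textit{return set}.

According to the \textit{dynamical Mordell--Lang conjecture} of Ghioca and Tucker \cite{GT09}, every return set in characteristic $0$ is a finite union of arithmetic progressions. Many of the known cases rest on local analysis. One parametrizes the orbit by $p$-adic analytic functions and then studies their zeros. In this way Ghioca and Tucker treated orbits near certain periodic points, for instance attracting ones whose differential is a nonzero scalar \cite{GT09}, and Bell, Ghioca and Tucker treated all \'etale maps \cite{BGT10}.

In characteristic $p$, the Frobenius map produces return sets of another kind.

\begin{exmp} \label{exmp1}
(A rescaling of \cite[Example 1.2]{Ghi19}) Take $p$ odd, $K = \F_p(t)$, $\alpha = (1,1,1)$ and $\Phi(x,y,z) = (tx, t(1+t)y, t(1-t)z)$. The return set to the surface $y + z = 2x + 2x^2$ is $\{ p^{n_1} + p^{n_2} : n_1, n_2 \in \N_0 \}$.
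\end{exmp}

We use the following notions, which are due to Derksen \cite{Der07}. A \textit{$p$-set with $m$ terms} is a set
$$
\Big\{ c_0 + \sum_{j=1}^{m} c_j q^{n_j} : n_1, \ldots, n_m \in \N_0 \Big\} \cap \N_0,
$$
where $m \in \N$, $q > 1$ is a power of $p$, all $c_j$ lie in $\frac{1}{q-1}\Z$, $c_1 \cdots c_m \ne 0$ and $c_0 + \cdots + c_m \in \Z$. Negative coefficients are allowed. A subset of $\N_0$ is \textit{$p$-normal} if it differs by a finite set from a finite union of arithmetic progressions and $p$-sets. It has \textit{order at most $d$} if these $p$-sets can be chosen with at most $d$ terms.

\begin{thm} \label{thmDer}
(Derksen; \cite[Theorem 1.8]{Der07}) The zero set of a linear recurrence sequence in a field of characteristic $p$ is $p$-normal.
\end{thm}

Ghioca and Scanlon expected the same answer for nonlinear maps \cite[Conjecture 13.2.0.1]{BGT16}. Like Xie and Yang \cite{XY24}, we state their conjecture in Derksen's terms.

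\begin{conj} \label{conjGS}
(Ghioca--Scanlon) Every return set over a field of characteristic $p$ is $p$-normal.
\end{conj}

Lee and Nam \cite{LN24} proved a converse: each finite union of arithmetic progressions and $p$-sets with positive coefficients is a return set on a split torus. Conjecture \ref{conjGS} is known for many self-maps of tori \cite{Ghi19, CGSZ21}, where the proofs use the theorem of Moosa and Scanlon \cite{MS04}. It is also known for totally inseparable liftings of Frobenius \cite{Yan23}, and height arguments settle further cases in which $V$ is a curve or $\Phi$ is a product of maps of different degrees \cite{XY25a, XY25b}. In general, however, it is false. Xie and Yang found the first counterexamples \cite{XY24}, and later one which is an automorphism of a torus \cite[Proposition 1.12]{XY25a}. Gao and Yang realized $\{ p^a + p^{p^a} : a \in \N_0 \}$ as a return set \cite[Theorem 6.1]{GY26}. For an arbitrary map, one knows that the return set is a finite union of arithmetic progressions together with a set of Banach density zero \cite{BGT15}.

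The problem is therefore to determine where Conjecture \ref{conjGS} holds. A basic obstacle has been the lack of a local method, since an orbit in characteristic $p$ does not depend analytically on $n$. We provide such a method for convergent orbits. Our main result is as follows.

\begin{thm} \label{mainthm}
Let $K$ be a field of characteristic $p$ with an absolute value, and $\widehat{K}$ be its completion. Let $\Phi$ be an endomorphism of a quasi-projective variety $X$ over $K$ and $\alpha \in X(K)$. Suppose that for some $\ell \in \N$, the sequence $\Phi^{\ell n}(\alpha)$ converges to a smooth point $\xi \in X(\widehat{K})$ at which the differential of $\Phi^{\ell}$ is invertible. Then for every closed subvariety $V \subseteq X$, the set $S(\Phi, \alpha, V)$ is $p$-normal of order at most $\dim V$.
\end{thm}

No group structure is assumed, and there is no restriction on the degrees of $\Phi$, on the dimension of $V$, or on resonances among the eigenvalues at $\xi$. The point $\xi$ may be a saddle. To our knowledge this is the first case of Conjecture \ref{conjGS} in which $p$-sets occur and are not obtained from an algebraic group given in advance.

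The theorem does not cover arbitrary orbits, and it cannot. The automorphism of Xie and Yang shows that convergence is needed. If one homogenizes the map of Gao and Yang and multiplies the initial point by a small scalar, one gets an orbit tending to the origin with return set $\{ p^a + p^{p^a} \}$, so invertibility is needed too. The bound $\dim V$ is attained in Example \ref{exmp1}.

For some maps the hypothesis holds for every initial point.

\begin{cor} \label{cor1}
Let $K$ be a field of characteristic $p$ with an absolute value whose residue field is algebraic over $\F_p$. Let $\Phi$ be an endomorphism of a smooth projective scheme over the valuation ring of $K$, with generic fiber $X$. Suppose that the reduction of $\Phi$ has zero differential and that $\Phi$ is \'etale at every periodic point in $X(\overline{K})$. Then $S(\Phi, \alpha, V)$ is $p$-normal of order at most $\dim V$ for all $\alpha \in X(\overline{K})$ and all closed subvarieties $V \subseteq X_{\overline{K}}$.
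\end{cor}

In particular we get a counterpart, for separable maps, of Yang's theorem \cite{Yan23}.

\begin{cor} \label{cor2}
Let $q > 1$ be a power of $p$ and $N \in \N$. Consider the endomorphisms
$$
\Phi = (x_0^q + tG_0 : \cdots : x_N^q + tG_N)
$$
of $\PP^N$, where $G_0, \ldots, G_N$ are forms of degree $q$ over $\F_q[[t]]$. For $(G_0, \ldots, G_N)$ outside a set of Haar measure zero, $S(\Phi, \alpha, V)$ is $p$-normal of order at most $\dim V$ for all $\alpha$ and $V$ defined over $\overline{\F_q((t))}$.
\end{cor}

Theorem \ref{mainthm} will be deduced from an analytic version of Theorem \ref{thmDer}. We write $\K\{z_1, \ldots, z_r\}$ for the ring of power series over $\K$ which converge near the origin.

\begin{thm} \label{thmAn}
Let $k$ be a finite field, $\K = k((t))$ and $F \in \K\{z_1, \ldots, z_r\}$. Let $\lambda_1, \ldots, \lambda_r \in \K$ have absolute value less than $1$, and choose $n_0$ such that $F$ converges at $(\lambda_1^{n_0}, \ldots, \lambda_r^{n_0})$. Then the set
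$$
\{ n \ge n_0 : F(\lambda_1^n, \ldots, \lambda_r^n) = 0 \}
$$
is $p$-normal.
\end{thm}

Here characteristic $p$ behaves better than characteristic $0$. Benedetto, Ghioca, Kurlberg and Tucker constructed $g \in \Z_p[[z]]$ such that $g(p^n) = n$ for infinitely many $n$ \cite[Proposition 7.1]{BGKT10}. For odd $p$, the series $z_2 - z_1(1+p)^{g(z_1)}$ then vanishes at $(p^n, p^n(1+p)^n)$ for an infinite set of $n$ which grows like a tower of exponentials. Yang gave a similar example over $\C$ \cite[Proposition 1.4]{Yan26}. Theorem \ref{thmAn} shows that such sporadic zeros do not exist over $k((t))$.

Our proof differentiates an analytic relation with respect to $t$. This shows that either the relation can be replaced by a polynomial one, or the exponents $n$ approach a \textit{rational} $p$-adic number. In the second case the relation descends to $k$, and we can extract $p$-power roots. Descent to the constant field followed by descent along Frobenius is a familiar strategy for the Mordell--Lang problem \cite{AV92, MS04}, and Ziegler \cite{Zie15} used it for formal groups. The formal group setting does not apply here, because our points leave every compact subset of the torus. The last step of our proof is an analytic form of the tensor criterion in \cite[Section 3]{Der07}. For analytic relations on a single attracted orbit in dimension one, see \cite{Sca08}. Our argument uses ultrafilters and is not effective.

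\subsection{Organization}
Section \ref{Sec2} shows that Theorem \ref{mainthm} follows from Theorem \ref{thmAn}. We pass to the stable manifold of $\xi$, specialize to a local field and embed the dynamics in a linear contraction. In Section \ref{Sec3} we prove Theorem \ref{thmAn}. The two corollaries are proved in Section \ref{Sec4}.

\bigskip
\section{Reduction of the main theorem} \label{Sec2}

We keep the notation of Theorem \ref{mainthm} and put $\alpha_n := \Phi^n(\alpha)$ and $S := S(\Phi, \alpha, V)$. The class of $p$-normal sets of order at most $d$ is closed under finite unions, under changes by finite sets, and under $T \mapsto a + bT$ for $a \in \N_0$ and $b \in \N$. Hence we may discard finitely many points of the orbit, and we may treat residue classes of $n$ separately. We may also take $K$ to be complete and algebraically closed.

For $0 \le b < \ell$, the class $b + \ell\N_0$ is described by $S(\Phi^{\ell}, \alpha, \Phi^{-b}(V))$. A component of $\Phi^{-b}(V)$ which misses $\xi$ contributes a finite set. The other components have dimension at most $\dim V$, because $\Phi^b$ is unramified at $\xi$. So we assume that $\ell = 1$. Then $\Phi(\xi) = \xi$ and $\Phi$ is \'etale near $\xi$, so we may assume that it is \'etale at every $\alpha_n$. The theorem is clear for a finite orbit. Thus we assume that the $\alpha_n$ are distinct. In particular, the absolute value is nontrivial.

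We deal with the order first. For an infinite set $T \subseteq \N_0$, the Zariski closure of $\{ \alpha_n : n \in T, \, n \ge M \}$ is independent of $M$ for large $M$. Denote it by $W(T)$. For $a \in \N_0$, the set $W(a+T)$ is the closure of $\Phi^a(W(T))$. Every component of $W(T)$ contains some $\alpha_n$, so $\Phi^a$ preserves its dimension.

Put $Y := W(\N_0)$. For fixed $a \in \N$, the sets $W(b + a\N_0)$ with $0 \le b < a$ cover $Y$ and have the same dimension, which is therefore $\dim Y$. As $\Phi(Y)$ is dense in $Y$, the map $\Phi$ permutes the components of $Y$. If $\Phi^a$ fixes each of them, then $W(b + a\N_0)$ lies in one component and hence equals it. After passing to residue classes, we may thus assume that $Y$ is irreducible. Then
\begin{equation} \label{eq2a}
W(b + a\N_0) = Y \quad \text{for all } a \in \N \text{ and } b \in \N_0.
\end{equation}

\begin{lem} \label{lem2a}
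If $S$ is $p$-normal, then it has order at most $\dim V$.
\end{lem}

\begin{proof}
We claim that $\dim W(B) \ge \min(m, \dim Y)$ for every infinite $p$-set $B$ with $m$ terms. This is clear for $m = 1$, and we use induction on $m$. Some $c_j$ with $j \ge 1$ is positive, say $c_m$. For $l \in \N_0$, fixing $n_1 = l$ gives an infinite $p$-set $B_l \subseteq B$ with $m-1$ terms.

Suppose that $d := \dim W(B) < \min(m, \dim Y)$. By induction, each $W(B_l)$ has dimension $d$. Let $W_l$ be the union of its $d$-dimensional components. These are components of $W(B)$, so $W_l = W_{l'}$ for some $l \ne l'$. After exchanging $l$ and $l'$ if necessary, $B_{l'}$ agrees with $a + B_l$ up to a finite set, for some $a \in \N$. Hence $\Phi^a(W_l) \subseteq W_l$. Since $W_l$ contains a point of the orbit, \eqref{eq2a} gives $W_l = Y$. This contradicts $d < \dim Y$ and proves the claim.

If $Y \subseteq V$, then $S$ is cofinite. Otherwise $S$ contains no infinite arithmetic progression, by \eqref{eq2a}. An infinite $p$-set $B$ with $B \setminus S$ finite then satisfies $W(B) \subseteq V \cap Y \subsetneq Y$. By the claim it has at most $\dim V$ terms.
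\end{proof}

It remains to prove that $S$ is $p$-normal. The next lemma is the usual construction of the stable manifold (compare \cite{Glo13}), carried out over a Noetherian ring.

\begin{lem} \label{lem2b}
After discarding finitely many points of the orbit, there exist
\begin{enumerate}
\item a Noetherian domain $R$ of characteristic $p$, complete with respect to a proper ideal $I$, such that $R/I$ is a finitely generated $\F_p$-algebra,
\item a tuple $f$ of $e \ge 1$ power series in $y = (y_1, \ldots, y_e)$ with coefficients in $I$, such that $f(0) = 0$ and $\det f'(0) \ne 0$,
\item a point $\beta$ with $e$ coordinates in $I$, and series $G_1, \ldots, G_s \in R[[y]]$,
\end{enumerate}
such that $S = \{ n \in \N_0 : G_1(f^n(\beta)) = \cdots = G_s(f^n(\beta)) = 0 \}$.
\end{lem}

\begin{proof}
Embed an affine neighborhood of $\xi$ in an affine space with coordinates $(x,u)$, in such a way that $\xi$ is the origin and its tangent space is $\{u = 0\}$. Near $\xi$, we have on $X$ identities
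$$
u = H(x,u), \qquad x \circ \Phi = Jx + \frac{E(x,u)}{1 + D(x,u)}.
$$
Here $J$ is the differential of $\Phi$ at $\xi$, $H$ and $E$ are tuples of polynomials vanishing to order at least $2$, and $D$ is a polynomial with $D(0) = 0$.

Put $J$ in Jordan form with small entries above the diagonal. Then $x = (y,w)$ and $J = \operatorname{diag}(A, C)$, where the entries of $A$ have absolute value less than $1$ and those of $C^{-1}$ have absolute value at most $1$. Rescale all coordinates by a common factor so that the coefficients of $H$, $E$ and $D$ have absolute value less than $1$. Discarding finitely many points, we may assume that the identities above hold at every $\alpha_n$ and that every $\alpha_n$ lies in the open unit polydisc. Choose equations for $V$ in the affine neighborhood whose coefficients have absolute value at most $1$.

Let $R_0 \subseteq K$ be the $\F_p$-algebra generated by the entries of $A$ and $C^{-1}$, the coefficients of $H$, $E$, $D$ and of the equations for $V$, and the coordinates of $\alpha$. Let $I_0$ be the ideal generated by the entries of $A$, the coefficients of $H$, $E$, $D$, and the coordinates of $\alpha$. The absolute value is at most $1$ on $R_0$, and at most some $\theta < 1$ on $I_0$. Hence the $I_0$-adic completion of $R_0$ maps to $K$. Its image $R$ and the ideal $I := I_0R$ satisfy (1).

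By $I$-adic iteration, the equation $u = H(x,u)$ has a power series solution $u = \eta(x)$ with coefficients in $I$ and $\eta(0) = 0$. As $H$ is $\theta$-Lipschitz on the open unit polydisc, each $\alpha_n$ satisfies $u = \eta(x)$. Along the orbit, $\Phi$ is therefore given by
$$
(y,w) \mapsto (Ay + P(y,w), \; Cw + Q(y,w)),
$$
where $P$ and $Q$ have coefficients in $I$ and vanish to order at least $2$.

On tuples $\varphi$ of series in $R[[y]]$ with $\varphi(0) = 0$, consider the operator
$$
\varphi \mapsto C^{-1} \big( \varphi(Ay + P(y, \varphi(y))) - Q(y, \varphi(y)) \big).
$$
If two tuples are congruent modulo $I^j$, then their images are congruent modulo $I^{j+1}$. So the operator has a fixed point $\varphi$. Let $\delta_n$ be the value of $w - \varphi(y)$ at $\alpha_n$. The series $P$ and $Q$ are $\theta$-Lipschitz and $\varphi$ is $1$-Lipschitz, so the fixed point equation gives
$$
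\| \delta_{n+1} - C\delta_n \| \le \theta \| \delta_n \|
$$
for the maximum norm. Since $\| C\delta_n \| \ge \| \delta_n \|$, we get $\| \delta_{n+1} \| \ge \| \delta_n \|$. But $\delta_n \to 0$, so $\delta_n = 0$ for all $n$.

Now take $f(y) := Ay + P(y, \varphi(y))$, let $\beta$ be the $y$-coordinate of $\alpha$, and obtain $G_1, \ldots, G_s$ by substituting $w = \varphi(y)$ and $u = \eta(y, \varphi(y))$ in the equations for $V$. We have $f'(0) = A$, which is invertible, and $e \ge 1$ because the orbit is infinite.
\end{proof}

\begin{lem} \label{lem2c}
Let $R$ and $I$ be as in Lemma \ref{lem2b}, and let $\Omega \subseteq R \setminus \{0\}$ be countable. There exist a finite field $k$ and a homomorphism $\psi : R \to k[[t]]$ such that $\psi(I) \subseteq tk[[t]]$ and $0 \notin \psi(\Omega)$.
\end{lem}

\begin{proof}
Choose a maximal ideal containing $I$. Its residue field $k_0$ is finite. The completion of $R$ at this ideal is flat over $R$, so $R$ embeds in the quotient $R'$ of this completion by a minimal prime. By Cohen's structure theorem, the complete local domain $R'$ is finite over a subring $k_0[[s_1, \ldots, s_d]]$. Each $\omega \in \Omega$ divides a nonzero element $\omega'$ of this subring.

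The zero set of $\omega'$ in $(tk_0[[t]])^d$ is closed and has empty interior. By Baire's theorem there is a point outside all these zero sets. Evaluation at this point extends, by integrality, to a homomorphism from $R'$ to the valuation ring of a finite extension of $k_0((t))$. It kills no element of $\Omega$. It is local, because the maximal ideal of $R'$ is the radical of $(s_1, \ldots, s_d)$. Finally, that valuation ring is isomorphic to $k[[t]]$ for a finite field $k$.
\end{proof}

Let $\Omega$ consist of $\det f'(0)$ and of the nonzero values $G_i(f^n(\beta))$. The map $\psi$ is continuous for the $I$-adic topology, so applying it to $f$, $\beta$ and the $G_i$ does not change $S$. From now on we take $R = k[[t]]$, $I = tk[[t]]$ and $\K = k((t))$.

Because of resonances, $f$ need not be linearizable. As in the classical theory of Poincar\'e and Dulac, it does embed in a linear map of higher dimension.

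\begin{lem} \label{lem2d}
There exist $r \in \N$, a matrix $L \in \mathrm{GL}_r(\K)$ whose eigenvalues have absolute value less than $1$, a vector $v \in \K^r$ and $\Psi \in \K\{z_1, \ldots, z_r\}^e$ with $\Psi(0) = 0$, such that $f^n(\beta) = \Psi(L^n v)$ for all large $n$.
\end{lem}

\begin{proof}
Let $\varepsilon > 0$ be the smallest absolute value of an eigenvalue of $f'(0)$. Choose $M \ge 2$ with $|t|^M < \varepsilon$, and let $\fm$ be the maximal ideal of $\K[[y]]$. Composition with $f$ acts on $\fm / \fm^M$. Its eigenvalues are nonempty products of eigenvalues of $f'(0)$, so they have absolute value less than $1$. Let $E$ be the sum of the generalized eigenspaces for the eigenvalues of absolute value at least $\varepsilon$. It is defined over $\K$, since conjugate eigenvalues have the same absolute value, and it maps onto $\fm / \fm^2$.

Let $P$ be a column of $r$ polynomials representing a basis of $E$. Then $P \circ f = LP + \Delta$, where $L \in \mathrm{GL}_r(\K)$ satisfies $\| L^{-j} \| = O(\varepsilon^{-j})$, and $\Delta$ has bounded coefficients and vanishes to order at least $M$. The coefficients of $f^j$ lie in $t^jk[[t]]$, so those of $\Delta \circ f^j$ are $O(|t|^{jM})$. Hence
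$$
\iota := P + \sum_{j \ge 0} L^{-j-1} (\Delta \circ f^j)
$$
converges to a column of power series with bounded coefficients, and $\iota \circ f = L\iota$. As $\iota \equiv P \pmod{\fm^2}$, the matrix $\iota'(0)$ has rank $e$. The analytic inverse function theorem, applied to $e$ suitable components of $\iota$, gives a convergent $\Psi$ such that $\Psi \circ \iota$ is the identity near $0$. Take $v := \iota(\beta)$.
\end{proof}

Choose $b_1, \ldots, b_s$ in a finite extension of $\K$, linearly independent over $\K$, and put $G := \sum_i b_iG_i$. Then $n \in S$ if and only if $G(f^n(\beta)) = 0$. For a large power $a$ of $p$, the matrix $L^a$ is diagonalizable over a finite extension of $\K$. Let $\lambda_1, \ldots, \lambda_r$ be its eigenvalues. By Lemma \ref{lem2d}, for each $0 \le b < a$ there is a convergent series $F_b$ over a finite extension of $\K$ such that
$$
G(f^{an+b}(\beta)) = F_b(\lambda_1^n, \ldots, \lambda_r^n)
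$$
for all large $n$. A finite extension of $\K$ is again a field of Laurent series over a finite field. Thus Theorem \ref{thmAn} implies that $S$ is $p$-normal. Together with Lemma \ref{lem2a}, it implies Theorem \ref{mainthm}.

\bigskip
\section{Proof of Theorem \ref{thmAn}} \label{Sec3}

Let $\ord$ be the $t$-adic valuation on $\K = k((t))$ and $U := 1 + tk[[t]]$. The group $U$ is a torsion-free $\Z_p$-module. For $x = t^wu$ with $w \in \Z$ and $u \in U$, and for $\nu \in \Z_p$ with $w\nu \in \Z$, we put $x^{\nu} := t^{w\nu}u^{\nu}$.

We may omit the $\lambda_i$ which are zero. By passing to residue classes modulo $|k| - 1$, we may assume that all $\lambda_i$ lie in $t^{\N}U$. Let $\Lambda$ be the multiplicative monoid they generate. It lies in a finitely generated torsion-free group, so it has a total order $\prec$, compatible with multiplication, such that $\ord \gamma < \ord \delta$ implies $\gamma \prec \delta$. Only finitely many elements of $\Lambda$ have a given valuation, so each element has finitely many predecessors.

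Let $\widehat{\cR}$ be the ring of formal sums $\sum_{\gamma \in \Lambda} a_{\gamma}[\gamma]$ with $a_{\gamma} \in \K$ and $[\gamma][\delta] = [\gamma\delta]$. We give it the topology in which a sequence converges when each coefficient is eventually constant. Let $\cR$ be the subring of those sums for which there is $C \in \N$ with
\begin{equation} \label{eq3a}
\ord a_{\gamma} \ge -C(1 + \ord \gamma) \quad \text{for all } \gamma \in \Lambda.
\end{equation}
The substitution $z_i \mapsto [\lambda_i]$ defines a homomorphism $\K\{z_1, \ldots, z_r\} \to \cR$.

\begin{lem} \label{lem3a}
If $\widehat{\fp}$ is the closure in $\widehat{\cR}$ of an ideal $\fp$ of $\cR$, then $\widehat{\fp} \cap \cR = \fp$.
\end{lem}

\begin{proof}
Put $\kappa := \max_i \ord \lambda_i$. Each $[\gamma]$ is the image of a monomial whose degree is between $\kappa^{-1}\ord \gamma$ and $\ord \gamma$. So $\cR$ is a quotient of $\K\{z_1, \ldots, z_r\}$, which is a Noetherian local ring \cite[Kapitel I]{GR71}. Moreover, an element of $\cR$ supported on $\{ \gamma : \ord \gamma \ge \kappa M \}$ lies in the $M$-th power of the maximal ideal. The lemma follows from Krull's intersection theorem for $\cR / \fp$.
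\end{proof}

Our induction will change the way in which $\Lambda$ sits in $\K$. Call a map $\rho : \Lambda \to \K^{\times}$ \textit{admissible} if it is an injective homomorphism with $\rho(\gamma) \in t^{\ord \gamma}U$ for all $\gamma$. The inclusion is admissible. For $F = \sum a_{\gamma}[\gamma]$ satisfying \eqref{eq3a} and for $n > C$, put
$$
F_{\rho}(n) := \sum_{\gamma \in \Lambda} a_{\gamma} \rho(\gamma)^n \in \K.
$$
For $b \in \N$ prime to $p$, let $\sigma_b : \K \to \K$ be the substitution $t \mapsto t^b$. There is a unique admissible map $\rho_b$ with $\rho_b(\gamma)^b = \sigma_b(\rho(\gamma))$ for all $\gamma$, and
\begin{equation} \label{eq3b}
\sigma_b(F_{\rho}(n)) = \sum_{\gamma \in \Lambda} \sigma_b(a_{\gamma}) \, \rho_b(\gamma)^{bn}.
\end{equation}

Let $\cU$ be a nonprincipal ultrafilter on $\N_0$. We say that a property holds for \textit{almost all} $n$ if it holds on a member of $\cU$. Let $\nu \in \Z_p$ be the $p$-adic limit of $n$ along $\cU$, and consider the ideal
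$$
\fp = \fp(\rho, \cU) := \{ F \in \cR : F_{\rho}(n) = 0 \text{ for almost all } n \}.
$$
For nonzero $F \in \widehat{\cR}$, let $\ini(F)$ be the smallest element of its support. The set $\ini(\fp) := \{ \ini(F) : 0 \ne F \in \fp \}$ is an ideal of the monoid $\Lambda$, and it contains $\ini(F)$ for every nonzero $F \in \widehat{\fp}$.

The main idea is that Hasse derivatives determine the coefficients of suitable elements of $\widehat{\fp}$ up to factors in $k$. Let $\tau : \K \to \K[[h]]$ be the substitution $t \mapsto t(1+h)$, and write $\tau(a) = \sum_{i \ge 0} \partial_i(a)h^i$. Each $\partial_i$ is additive and satisfies $\ord \partial_i(a) \ge \ord a$. Hence $\chi(a) := \tau(a)/a$ defines a homomorphism from $\K^{\times}$ to the $\Z_p$-module $1 + hk[[t,h]]$.

\begin{lem} \label{lem3b}
Let $a \in \K^{\times}$, $x \in t^{\Z}U$ and $\nu \in \Z_p$. If $\chi(a)\chi(x)^{\nu} = 1$, then $\nu \ord x \in \Z$ and $a \in k^{\times}x^{-\nu}$.
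\end{lem}

\begin{proof}
Write $x = t^wu$ and $a = \epsilon t^lu'$ with $u, u' \in U$ and $\epsilon \in k^{\times}$. We have $\chi(u)^{\nu} = \chi(u^{\nu})$, since both sides are congruent to $\chi(u)^n$ modulo $h^{p^s}$ whenever $n \equiv \nu \pmod{p^s}$. So the hypothesis reads
$$
(1+h)^{l + w\nu} \, \chi(u'u^{\nu}) = 1.
$$
Setting $t = 0$ gives $(1+h)^{l + w\nu} = 1$, so $l + w\nu = 0$. Then $u'u^{\nu}$ is fixed by $\tau$. It is therefore a constant, and this constant is $1$.
\end{proof}

\begin{lem} \label{lem3c}
For each $\gamma \in \ini(\fp)$, there is a unique element of $\widehat{\fp}$ of the form
$$
E^{\gamma} = [\gamma] + \sum_{\delta \succ \gamma, \; \delta \notin \ini(\fp)} a_{\delta}[\delta].
$$
Whenever $a_{\delta} \ne 0$, we have $\nu \ord(\delta/\gamma) \in \Z$ and $a_{\delta} \in k^{\times} (\rho(\delta)/\rho(\gamma))^{-\nu}$.
\end{lem}

\begin{proof}
Start with an element of $\fp$ whose smallest term is $[\gamma]$. Remove its other terms indexed by $\ini(\fp)$, in increasing order, by subtracting elements of $\fp$. This process converges in $\widehat{\cR}$ to an element of the required form. The uniqueness holds because an element of $\widehat{\fp}$ whose support misses $\ini(\fp)$ is zero.

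For $F = \sum a_{\delta}[\delta] \in \widehat{\cR}$, define $D_iF \in \widehat{\cR}$ by
$$
\sum_{i \ge 0} (D_iF) h^i = \sum_{\delta \in \Lambda} \tau(a_{\delta}) \, \chi(\rho(\delta))^{\nu} \, [\delta].
$$
The operator $D_i$ acts on each coefficient separately and does not lower its valuation. So it is continuous and preserves $\cR$. Suppose that $p^s > i$ and $n \equiv \nu \pmod{p^s}$. Then
$$
\tau(a_{\delta}\rho(\delta)^n) \equiv \tau(a_{\delta}) \, \chi(\rho(\delta))^{\nu} \rho(\delta)^n \pmod{h^{p^s}}.
$$
For $F \in \cR$, it follows that $(D_iF)_{\rho}(n) = \partial_i(F_{\rho}(n))$ for almost all $n$. Hence $D_i$ preserves $\fp$ and $\widehat{\fp}$.

Now consider
$$
\sum_{i \ge 0} (D_iE^{\gamma})h^i - \chi(\rho(\gamma))^{\nu}E^{\gamma}.
$$
The coefficient of each power of $h$ lies in $\widehat{\fp}$. The terms in $[\gamma]$ cancel, so its support misses $\ini(\fp)$, and it is zero. Thus $\chi(a_{\delta}) \chi(\rho(\delta)/\rho(\gamma))^{\nu} = 1$ for each nonzero coefficient $a_{\delta}$ of $E^{\gamma}$, and Lemma \ref{lem3b} applies.
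\end{proof}

Call an ultrafilter on $\N_0$ \textit{lacunary} if there are $m \in \N_0$ and $c_0, \ldots, c_m \in \Q$ such that almost every $n$ has the form $c_0 + \sum_{j=1}^m c_jp^{k_j}$ with $k_1, \ldots, k_m \in \N_0$. Principal ultrafilters are lacunary, with $m = 0$.

\begin{lem} \label{lem3d}
Let $\rho$ be admissible and $\cU$ be nonprincipal. If $\fp(\rho, \cU) \ne 0$, then $\cU$ is lacunary.
\end{lem}

\begin{proof}
Suppose not. By Dickson's lemma, the ideals of $\Lambda$ satisfy the ascending chain condition. So we can choose a counterexample $(\rho, \cU)$ for which $\ini(\fp)$ is maximal. There are two cases.

\begin{enumerate}
\item $\nu \notin \Q$ : Choose $\gamma \in \ini(\fp)$. By Lemma \ref{lem3c}, every $\delta$ in the support of $E^{\gamma}$ satisfies $\ord \delta = \ord \gamma$. So $E^{\gamma}$ is a finite sum, and it lies in $\fp$ by Lemma \ref{lem3a}. Thus the linear recurrence sequence $E^{\gamma}_{\rho}(n)$ vanishes for almost all $n$. Its characteristic roots are distinct elements of the torsion-free group $t^{\Z}U$. By the Vandermonde determinant, it does not vanish on an infinite arithmetic progression. By Theorem \ref{thmDer}, its zero set is a finite union of $p$-sets up to a finite set. One of these $p$-sets belongs to $\cU$, which is a contradiction.

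\item $\nu \in \Q$ : Write $\nu = a/b$ with $a \in \Z$ and $b \in \N$ prime to $p$. Let $\gamma \in \ini(\fp)$. By Lemma \ref{lem3c},
$$
E^{\gamma} = \sum_{\delta} \epsilon_{\delta} \, (\rho(\delta)/\rho(\gamma))^{-\nu} \, [\delta],
$$
where $\delta$ runs over the support of $E^{\gamma}$, $\epsilon_{\delta} \in k^{\times}$ and $\epsilon_{\gamma} = 1$. The coefficient of $[\delta]$ has valuation $-\nu \ord(\delta/\gamma)$. So $E^{\gamma} \in \cR$, and $E^{\gamma} \in \fp$ by Lemma \ref{lem3a}. Put $\widetilde{E}^{\gamma} := \sum_{\delta} \epsilon_{\delta}[\delta] \in \cR$. The series $\widetilde{E}^{\gamma}_{\rho_b}(n')$ converges for every $n' \in \N$.

Let $q := |k|$. For $n > a/b$, write $bn - a = q^sn'$ with $s \in \N_0$, $n' \in \N$ and $q \nmid n'$. Since $\epsilon_{\delta}^q = \epsilon_{\delta}$, formula \eqref{eq3b} gives
\begin{equation} \label{eq3c}
\sigma_b(E^{\gamma}_{\rho}(n)) = \rho_b(\gamma)^a \sum_{\delta} \epsilon_{\delta} \, \rho_b(\delta)^{bn-a} = \rho_b(\gamma)^a \big( \widetilde{E}^{\gamma}_{\rho_b}(n') \big)^{q^s}
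\end{equation}
for large $n$. Let $\cU'$ be the image of $\cU$ under $n \mapsto n'$. If $\cU'$ were lacunary, then so would be $\cU$, because $n = (a + q^sn')/b$. Hence $\cU'$ is not lacunary, and in particular it is nonprincipal. Its $p$-adic limit $\nu'$ is nonzero, because no $n'$ is divisible by $q$.

Put $\fp' := \fp(\rho_b, \cU')$. By \eqref{eq3c}, we have $\widetilde{E}^{\gamma} \in \fp'$ for every $\gamma \in \ini(\fp)$. So $(\rho_b, \cU')$ is another counterexample and $\ini(\fp) \subseteq \ini(\fp')$. By maximality, $\ini(\fp) = \ini(\fp')$. Therefore $\widetilde{E}^{\gamma}$ is the element which Lemma \ref{lem3c} attaches to $\gamma$ and the pair $(\rho_b, \cU')$. As $[\gamma] \notin \fp'$, its support contains some $\delta \ne \gamma$. The coefficient of $[\delta]$ lies in $k^{\times}$, so Lemma \ref{lem3c} shows that
$$
(\rho_b(\delta)/\rho_b(\gamma))^{\nu'} \in k^{\times}.
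$$
Since $\nu' \ne 0$ and $U$ is a torsion-free $\Z_p$-module, this forces $\rho_b(\delta) = \rho_b(\gamma)$. This contradicts the injectivity of $\rho_b$. \qedhere
\end{enumerate}
\end{proof}

Lemma \ref{lem3d} restricts where the zeros can lie. The next lemma shows that they fill up whole $p$-sets.

\begin{lem} \label{lem3e}
Let $\cU$ be nonprincipal and lacunary, and let $F \in \fp(\rho, \cU)$. Then there is a $p$-set $B \in \cU$ such that $F_{\rho}(n) = 0$ for all sufficiently large $n \in B$.
\end{lem}

\begin{proof}
Choose an expression $n = c_0 + \sum_{j=1}^m c_jp^{k_j(n)}$, valid for almost all $n$, with $m$ minimal. Then $m \ge 1$ and $c_1 \cdots c_m \ne 0$. We may assume that $k_1 \le \cdots \le k_m$ for almost all $n$. If $k_1$ or some $k_{j+1} - k_j$ were bounded on a member of $\cU$, then it would be constant on a member of $\cU$, and we could lower $m$. So these functions tend to infinity along $\cU$. As $n \ge 0$, it follows that $c_m > 0$.

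After subtracting a constant from the $k_j$ and adjusting the $c_j$, the denominators of $c_1, \ldots, c_m$ are prime to $p$. Choose a power $q > 1$ of $|k|$ such that $b := q - 1$ is divisible by these denominators. Each $k_j$ is constant modulo $\log_p q$ on a member of $\cU$. Absorbing the remainders in the $c_j$, we obtain
$$
n = c_0 + \sum_{j=1}^m c_jq^{l_j(n)} \quad \text{for almost all } n,
$$
where $l_1$ and the differences $l_{j+1} - l_j$ tend to infinity along $\cU$. Since $c_jq^l \equiv c_j \pmod{\Z}$ for $j \ge 1$, we have $c_0 + \cdots + c_m \in \Z$. So $d_j := bc_j$ is an integer for $0 \le j \le m$, and $q, c_0, \ldots, c_m$ define a $p$-set $B \in \cU$.

Write $F = \sum a_{\gamma}[\gamma]$, take $C$ as in \eqref{eq3a}, and put $\mu_{\gamma} := \rho_b(\gamma)$. Regarding $a_{\gamma}$ and $\mu_{\gamma}$ as Laurent series in one variable, we define
$$
H(s_0, \ldots, s_m) := \sum_{\gamma \in \Lambda} a_{\gamma}(s_0^b) \prod_{j=0}^m \mu_{\gamma}(s_j)^{d_j}.
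$$
Put $\mathbf{d} := (d_0 - bC, d_1, \ldots, d_m)$. The term indexed by $\gamma$ lies in
$$
s_0^{-bC} \, (s^{\mathbf{d}})^{\ord \gamma} \, k[[s_0, \ldots, s_m]].
$$
As $d_m > 0$, each monomial occurs in only finitely many terms. So $H$ is a well-defined formal sum of monomials with coefficients in $k$. Its exponents lie in a translate of the monoid $\Sigma$ generated by $\mathbf{d}$ and the standard basis of $\Z^{m+1}$.

Take any $l_1, \ldots, l_m \in \N_0$ such that $n := c_0 + \sum_j c_jq^{l_j} > C$, and put $\mathbf{x} := (1, q^{l_1}, \ldots, q^{l_m})$. Then $\langle \mathbf{x}, \mathbf{d} \rangle = b(n - C) > 0$, so $\mathbf{x}$ has positive inner product with every generator of $\Sigma$. We may therefore substitute $(t, t^{q^{l_1}}, \ldots, t^{q^{l_m}})$ in $H$ term by term. Using $\mu_{\gamma}(t^{q^l}) = \mu_{\gamma}^{q^l}$ and \eqref{eq3b}, we get
\begin{equation} \label{eq3d}
H(t, t^{q^{l_1}}, \ldots, t^{q^{l_m}}) = \sigma_b(F_{\rho}(n)).
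\end{equation}
Hence it suffices to prove that $H = 0$.

Suppose that $H \ne 0$. By Dickson's lemma, there is a finite set $T$ of exponents of $H$ such that all exponents of $H$ lie in $T + \Sigma$. Let $\mathbf{e}$ be the smallest element of $T$ in the lexicographic order which reads the coordinates from last to first. Take $l_j = l_j(n)$. The ratios of consecutive coordinates of $\mathbf{x}$ tend to infinity along $\cU$. So for almost all $n$, we have $n > C$ and $\langle \mathbf{x}, \mathbf{e} \rangle < \langle \mathbf{x}, \mathbf{e}' \rangle$ for every $\mathbf{e}' \in T \setminus \{ \mathbf{e} \}$. The same inequality then holds for every exponent $\mathbf{e}' \ne \mathbf{e}$ of $H$. Thus the left side of \eqref{eq3d} is nonzero for almost all $n$. This contradicts $F \in \fp(\rho, \cU)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAn}]
Let $\rho$ be the inclusion of $\Lambda$ in $\K^{\times}$, and denote the image of $F$ in $\cR$ again by $F$. Then $F(\lambda_1^n, \ldots, \lambda_r^n) = F_{\rho}(n)$ for large $n$. Let $Z$ be the set in the theorem. If $F = 0$ in $\cR$, then $Z$ is cofinite. So assume that $F \ne 0$, and suppose that $Z$ is not $p$-normal.

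The $p$-normal subsets $T$ of $Z$ include the finite ones and are closed under finite unions. Hence there is a nonprincipal ultrafilter $\cU$ which contains all the sets $Z \setminus T$. In particular $Z \in \cU$, so $F \in \fp(\rho, \cU)$. By Lemma \ref{lem3d}, $\cU$ is lacunary. By Lemma \ref{lem3e}, there is a $p$-set $B \in \cU$ with $B \setminus Z$ finite. Then $B \cap Z$ is a $p$-normal subset of $Z$ which belongs to $\cU$. This contradicts the choice of $\cU$.
\end{proof}

By Section \ref{Sec2}, the proof of Theorem \ref{mainthm} is now complete.

\bigskip
\section{Proof of Corollaries \ref{cor1} and \ref{cor2}} \label{Sec4}

\begin{proof}[Proof of Corollary \ref{cor1}]
Extend the absolute value to $\overline{K}$ and work over the completion of $\overline{K}$. Its residue field is $\overline{\F_p}$, so the reduction of $\alpha$ is preperiodic. After replacing $\alpha$ by a later point of its orbit, we may assume that its reduction is fixed by the reduction of some iterate $\Phi^{\ell}$.

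By smoothness, \'etale coordinates centered at $\alpha$ identify its residue class with an open unit polydisc. There $\Phi^{\ell}$ is given by power series with integral coefficients. Their constant and linear coefficients reduce to zero, so they have absolute value at most some $\theta < 1$. Hence $\Phi^{\ell}$ is a strict contraction of each closed polydisc of radius $\theta' \in [\theta, 1)$. It follows that the residue class contains exactly one periodic point $\xi$, that $\Phi^{\ell}(\xi) = \xi$, and that $\Phi^{\ell n}(\alpha) \to \xi$.

The differential of $\Phi^{\ell}$ at $\xi$ does not have the eigenvalue $1$. So $\xi$ is an isolated fixed point, and it lies in $X(\overline{K})$. By hypothesis, $\Phi$ is \'etale along the cycle of $\xi$. Theorem \ref{mainthm} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By Corollary \ref{cor1}, it is enough to show that almost every $\Phi$ in the family is \'etale at all its periodic points. We first exhibit one such map.

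For $N = 1$, take $f := g/(1 + tg)$ with $g(x) := x^q + tx$. Its only critical point is $\infty$. By the preceding proof, the only periodic point in the residue class of $\infty$ is a fixed point. Since $f(\infty) = 1/t$, the point $\infty$ is not periodic.

For general $N$, take the map induced by $f$ on $\Sym^N \PP^1 = \PP^N$. It is given by forms of degree $q$ which reduce to $x_0^q, \ldots, x_N^q$, so it belongs to the family. A periodic divisor $\sum_i m_iP_i$ is supported on periodic points $P_i$ of $f$. The map $f$ is \'etale at these points and sends them to distinct points. The formal neighborhood of the divisor is the product of the $m_i$-th symmetric powers of the formal neighborhoods of the $P_i$. So the induced map is \'etale at this divisor.

Now let $G$ denote the vector of coefficients of $G_0, \ldots, G_N$, regarded as variables. Fix a point of $\PP^N(\F_{q^{\ell}})$ and center affine coordinates at its constant lift. Then $\Phi^{\ell}$ is given by power series over the $t$-adic completion $\mathcal{T}$ of $\F_{q^{\ell}}[[t]][G]$, and modulo $t$ these are the $q^{\ell}$-th powers of the coordinates. The iterates of the origin therefore converge in $(t\mathcal{T})^N$. Their limit $\xi(G)$ specializes, for every value of $G$, to the unique periodic point in the given residue class.

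The Jacobian determinant of $\Phi^{\ell}$ at $\xi(G)$ is an element of $\mathcal{T}$, and it is nonzero by the example above. By the theorems of Strassmann and Fubini, the values of $G$ at which it vanishes form a set of Haar measure zero. Taking the union over the countably many points of $\PP^N(\overline{\F_q})$ finishes the proof.
\end{proof}

\end{document}
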